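# The Chromatic Number in the Semi-random Process and Unions of Degenerate Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each round of the semi-random graph process, a player is offered a uniformly random vertex and joins it to a vertex of her choice. Gamarnik, Kang and Prałat determined, up to a factor of two, the largest chromatic number she can reach, and asked for this gap to be closed. We show that, in $o(n\log n)$ rounds, she essentially cannot do better than build a clique. For fixed $k$, the threshold for chromatic number $k$ is $n^{(k-2)/(k-1)}$. For $t=n^{1+o(1)}$ with $t\ll n\log n$, the optimal chromatic number is $(1+o(1))\log n/\log(n\log n/t)$, although the degeneracy can be made twice as large. For $(\log n)^{19/20}\ll k\ll\log n$ there is a sharp threshold at $(k/e)n^{1-1/k}$.

The main tool is a deterministic theorem: for $1\le d\le m$, the union of an $m$-degenerate graph and a $d$-degenerate graph has chromatic number at most $m+O(m^{8/9}d^{1/9})$. This proves a 1995 conjecture of Klein and Schönheim asymptotically whenever $d=o(m)$.

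## 1. Introduction and Main Results

### 1.1. Definitions

The **semi-random graph process**, proposed by Michaeli and first studied in [6], is played on the vertex set $[n]$, initially with no edges. In round $s$, a uniformly random vertex $u_s$ is drawn, independently of the past. The player sees it, picks a vertex $v_s$, and adds the edge $u_sv_s$. We say that a **square** lands on $u_s$, and we regard the new edge as an arc from $u_s$ to $v_s$.

A **strategy** is any rule, possibly randomized, for choosing $v_s$ from the history and $u_s$. The graph after $t$ rounds is $G_t$. Loops and repeated edges are disregarded.

### 1.2. Notation

An event holds **a.a.s.** if its probability tends to $1$ as $n\to\infty$. We write $f\ll g$ for $f=o(g)$. Logarithms are natural, and $\lambda=t/n$ throughout.

The chromatic number is $\chi$ and the list chromatic number is $\mathrm{ch}$, so $\chi\le \mathrm{ch}$. A graph is **$m$-degenerate** if it has an acyclic orientation with all out-degrees at most $m$. Its **degeneracy** is the least such $m$, which equals the largest minimum degree of a subgraph.

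### 1.3. Main Results—Chromatic Number

How quickly can the player force $\chi(G_t)\ge k$? The obvious plan is to build $K_k$. The known obstruction, from [12], is a count of edges: if no vertex has more than $m$ squares, then $G_t$ is $2m$-degenerate. The plan and the obstruction agree asymptotically when $t\gg n\log n$, but they differ by a factor of two when $t\ll n\log n$. For fixed $k$, this leaves the threshold anywhere between roughly $n^{1-2/k}$ and $n^{1-1/(k-1)}$.

Our first result determines this threshold. In each of the next three theorems, part (a) comes from a known clique strategy [6, 12], and part (b) is the new statement.

**Theorem 1.1.** *For all $k\ge2$, all $t$ and every strategy,*
$$\mathbb P\big(\mathrm{ch}(G_t)\ge k\big)\le \frac{t^{k-1}}{n^{k-2}}.$$
*For fixed $k\ge3$, the threshold for chromatic number $k$ is therefore $n^{(k-2)/(k-1)}$:*

*(a) If $t\gg n^{(k-2)/(k-1)}$, the player can a.a.s. build $K_k$ by time $t$.*

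*(b) If $t\ll n^{(k-2)/(k-1)}$, then under every strategy a.a.s. $\chi(G_t)<k$.*

The second result closes the factor-two gap of [12] in the whole range $t\ll n\log n$ considered there.

**Theorem 1.2.** *Let $t=n^{1+o(1)}$ and $t\ll n\log n$. Put $\beta=n\log n/t$ and $\ell=\log n/\log\beta$.*

*(a) The player can a.a.s. build a clique of order $(1-o(1))\ell$ by time $t$.*

*(b) Under every strategy, a.a.s. $\chi(G_t)\le(1+o(1))\ell$.*

*More precisely, for each $\varepsilon>0$ there is $\gamma>0$ such that a.a.s. $\chi(G_t)\le(1+\varepsilon)\ell$ whenever $t=n^{1+o(1)}$ and $t\le\gamma n\log n$.*

Since $\ell$ depends only logarithmically on $t$, it is more demanding to ask for the number of rounds up to a factor $1+o(1)$. We obtain this in a range that includes all $t$ with $\Omega(n)\le t\ll n\log n$.

**Theorem 1.3.** *Let $(\log n)^{19/20}\ll k\ll\log n$, put $t^*=(k/e)\,n^{1-1/k}$, and fix $\varepsilon\in(0,1)$.*

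*(a) The player can a.a.s. build $K_k$ by time $(1+\varepsilon)t^*$.*

*(b) If $t\le(1-\varepsilon)t^*$, then under every strategy a.a.s. $\chi(G_t)<k$.*

These bounds cannot be proved through degeneracy, for which the factor two in [12] turns out to be correct.

**Proposition 1.4.** *With $t$ and $\ell$ as in Theorem 1.2, the player can a.a.s. build by time $t$ a subgraph of minimum degree at least $(2-o(1))\ell$.*

### 1.4. Main Results—Unions of Degenerate Graphs

Klein and Schönheim [14] conjectured that the union of an $m$-degenerate graph and a $d$-degenerate graph has chromatic number at most
$$m+d+\left\lfloor\frac{1+\sqrt{1+8md}}{2}\right\rfloor,$$
the order of the largest complete graph that is such a union. The case $m=2$, $d=1$ is a question of Tarsi. Counting edges gives the bound $2(m+d)$. We know of no earlier bound of the form $(2-\varepsilon)m$ for large $m$, even when $d=1$.

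Call $G$ an **$(m,d)$-graph** if its edges can be oriented and partitioned into two digraphs $D$ and $T$ such that

- $D$ is acyclic and has all out-degrees at most $m$;
- $T$ has all out-degrees at most $d$.

The unions above are $(m,d)$-graphs.

**Theorem 1.5.** *There is an absolute constant $C$ such that, for all integers $1\le d\le m$, every $(m,d)$-graph $G$ satisfies*
$$\chi(G)\le m+C\,m^{8/9}d^{1/9}.$$

Thus the conjecture holds asymptotically whenever $d=o(m)$. The same follows for its version with several graphs, provided that one degeneracy dominates the sum of the others. The theorem places no restriction on the order or the maximum degree of $G$.

### 1.5. Structure of the Paper

Section 2 collects tools and related work. Theorem 1.1 is proved in Section 3 and Theorem 1.5 in Section 4. We deduce Theorems 1.2 and 1.3 in Section 5 and prove Proposition 1.4 in Section 6. Section 7 lists what remains open.

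## 2. Preliminaries

### 2.1. Probabilistic Tools

Let $Z$ be a sum of independent random variables with values in $[0,W]$, let $c>0$, and let $0<\delta\le1$. **Chernoff's bound** (see [8]) gives
$$
\begin{aligned}
\mathbb P(Z\ge(1+\delta)c)&\le e^{-\delta^2c/(3W)}&&\text{if }\mathbb EZ\le c,\\
\mathbb P(Z\le(1-\delta)c)&\le e^{-\delta^2c/(2W)}&&\text{if }\mathbb EZ\ge c.
\end{aligned}\tag{1}
$$
It remains valid for negatively associated indicators. In particular, it applies to the number of bins, in a given set, that receive at least a given number of independently thrown balls [9].

Suppose that, for each $s$, a set $S_s$ of at most $m$ vertices is determined before round $s$. A union bound over sets of $j$ rounds gives
$$\mathbb P\big(u_s\in S_s\text{ for at least $j$ rounds }s\le t\big)\le\binom tj\Big(\frac mn\Big)^j\le\Big(\frac{e\lambda m}{j}\Big)^j.\tag{2}$$

We use the symmetric **Local Lemma** [2]. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $M$ others. If $ep(M+1)\le1$, then with positive probability none of them occurs.

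We also use **Nash's theorem** [17]. In every finite game, the players can randomize independently so that each uses only actions of minimum expected cost.

### 2.2. Literature Review

**Fixed subgraphs.** The threshold for $K_k$ was found in [6]. Behague, Marbach, Prałat and Ruciński [4] proved that every fixed graph of degeneracy $d$ has threshold $n^{(d-1)/d}$. This does not imply Theorem 1.1, because a $k$-chromatic subgraph of $G_t$ may have order growing with $n$.

**Spanning structures.** Much of the literature concerns perfect matchings [13], Hamilton cycles [10], triangle factors [19] and general bounded-degree graphs [5]. A recent overview is given in [7].

**Methods.** Our proofs draw on the following ideas.

- Lemma 3.1 is a variant of the kernel method for list colouring (see [11]).
- Lemma 4.1 combines Baker's shifting technique [3] with vertex weights like the Perron–Frobenius weights used for majority colourings [15].
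- Splitting a graph with the Local Lemma follows Alon [1].
- Lemma 4.2 separates neighbours by small sets of candidates, in the spirit of Linial [16], and uses a tail estimate of Panconesi–Srinivasan type [18].
- Lemma 5.1 develops the "rare pairs" that were introduced in [12] to bound cliques.

## 3. A Fixed Number of Colours

We bound the chromatic number by the number of vertices reachable along directed paths whose arcs arrive in order. Put $R_0(x)=\{x\}$ and
$$R_s(x)=\begin{cases}R_{s-1}(x)\cup\{v_s\}&\text{if }u_s\in R_{s-1}(x),\\ R_{s-1}(x)&\text{otherwise.}\end{cases}$$

**Lemma 3.1.** *For any sequence of arcs $(u_1,v_1),\dots,(u_t,v_t)$, if each vertex $x$ has a list of at least $|R_t(x)|$ colours, then $G_t$ has a proper colouring from these lists.*

*Proof.* Treat the colours one at a time. For colour $i$, let $I_0$ be the set of uncoloured vertices whose lists contain $i$. For $s=1,\dots,t$, obtain $I_s$ from $I_{s-1}$ by deleting $u_s$ if $u_s$ and $v_s$ are distinct and both lie in $I_{s-1}$. The final set $I_t$ is independent, and we give it colour $i$.

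For each $x\in I_0$, the set $R_s(x)\cap I_s$ is non-empty for every $s$. This is clear for $s=0$. If a vertex of $R_{s-1}(x)\cap I_{s-1}$ is deleted in step $s$, then that vertex is $u_s$, and so $v_s\in R_s(x)\cap I_s$.

Consequently, if $x$ is never coloured, every colour in its list appears on some vertex of $R_t(x)\setminus\{x\}$. This set is smaller than the list, a contradiction. ∎

*Proof of Theorem 1.1.* By Lemma 3.1, if $\mathrm{ch}(G_t)\ge k$ then $|R_t(x)|\ge k$ for some $x$. In that case there are rounds $s_1<\dots<s_{k-1}$ such that, for each $j$,
$$|R_{s_j-1}(x)|=j\quad\text{and}\quad u_{s_j}\in R_{s_j-1}(x).$$
Fix $x$ and these rounds. Given the history before round $s_j$, the $j$th condition has probability at most $j/n$. Hence
$$\mathbb P\big(\mathrm{ch}(G_t)\ge k\big)\le n\binom t{k-1}\frac{(k-1)!}{n^{k-1}}\le\frac{t^{k-1}}{n^{k-2}}.$$
This gives part (b). Part (a) is proved in [6]. ∎

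## 4. Unions of Degenerate Graphs

We would like to divide an $(m,d)$-graph at random into classes that contain no arc of $T$, and then colour each class greedily along $D$. The Local Lemma does not apply directly, because in-degrees are unbounded. We first remove this obstacle.

### 4.1. Blocks

**Lemma 4.1.** *Let $K\ge1$, let $J\ge2$ be an integer, and put $\Delta=(3K)^J$. The vertex set $V$ of any digraph with out-degrees at most $K$ has a partition $X_1,\dots,X_J$ with the following property. For each $j$, the set $V\setminus X_j$ can be divided into a sequence of **blocks** such that*

*(i) every arc between two different blocks goes from the later block to the earlier one;*

*(ii) each block induces a graph of maximum total degree at most $\Delta$.*

*Proof.* Let $P$ be the adjacency matrix divided by $2K$. Its row sums are at most $1/2$, so the row vector $\pi=\mathbf 1(I+P+P^2+\cdots)$ is finite and positive. It satisfies
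$$\pi(v)=1+\frac1{2K}\sum_{u\to v}\pi(u).\tag{3}$$

Define the **level** of $v$ to be $\lfloor\log_{2K}\pi(v)\rfloor$, and let $X_j$ consist of the levels congruent to $j$ modulo $J$. A block is the union of the $J-1$ consecutive levels between two successive omitted levels. List the blocks from highest to lowest.

By (3), an arc $u\to v$ has $\pi(u)<2K\pi(v)$, so it descends by at most one level. Different blocks are at least two levels apart, which proves (i).

If $u$ and $v$ share a block, then $\pi(u)>(2K)^{-(J-1)}\pi(v)$. By (3), $v$ has fewer than $(2K)^J$ in-neighbours in its block. Its total degree there is at most $(2K)^J+K\le\Delta$. ∎

The next two lemmas use the blocks in the same way. There are $J$ **stages**, each with its own set of labels. In stage $j$ we **visit** the blocks of $V\setminus X_j$ in order, and at each visit we label some of the unlabelled vertices of that block. Every vertex belongs to a visited block in exactly $J-1$ stages.

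Property (i) has two consequences for a visit to the block of $v$ in stage $j$:

- Every neighbour of $v$ that already has a label of stage $j$ is an out-neighbour of $v$.
- No out-neighbour of $v$ receives a label of stage $j$ after this visit.

### 4.2. A Bound with a Logarithmic Loss

**Lemma 4.2.** *For all integers $1\le d\le m$ and $J\ge2$, every $(m,d)$-graph $G$ satisfies*
$$\chi(G)\le m+O\big(m/J+J^6d\log^2(6m)\big),$$
*with an absolute implied constant.*

*Proof.* Apply Lemma 4.1 with $K=2m$, so that $\Delta=(6m)^J\ge36$. Put
$$s=\lceil10\log\Delta\rceil,\qquad \rho=8Jds,\qquad h=8J^2s.$$
Let $q$ be the least multiple of $h$ such that
$$(J-1)\big((1-1/J)q-\rho h\big)>m+d.\tag{4}$$
Each stage has its own palette of $q$ colours. The total number of colours is
$$Jq=(m+d)\big(1+O(1/J)\big)+O(J\rho h),$$
and $J\rho h=64J^4ds^2=O(J^6d\log^2(6m))$, as required.

We will carry out each visit so that the colouring stays proper and the following holds:

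> Every vertex of the block that remains uncoloured has at least $(1-1/J)q-\rho h$ out-neighbours coloured from the current palette.

All out-degrees are at most $m+d$, so (4) then shows that every vertex is eventually coloured.

Consider one visit, and let $H$ be the set of uncoloured vertices in the block. For $v\in H$, let $L(v)$ be the set of colours of the current palette that appear on no neighbour of $v$. Thus at least $q-|L(v)|$ out-neighbours of $v$ already have a colour from this palette. Divide the palette into classes $C_1,\dots,C_{q/h}$ of size $h$. Write $N(v)$ for the set of $D$-out-neighbours of $v$ in $H$.

*Step 1: candidate classes.* Order $H$ so that $N(v)$ precedes $v$ for every $v$. In this order we define sets $A(v)$ of class indices. Put
$$\mu_i(v)=\frac1\rho\,\big|\{w\in N(v):i\in A(w)\}\big|,$$
and call $i$ **open** for $v$ if
$$\mu_i(v)+h/J\le|L(v)\cap C_i|.\tag{5}$$
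If at least $\rho$ indices are open, let $A(v)$ consist of any $\rho$ of them and call $v$ **active**. Otherwise let $A(v)=\emptyset$.

The number of active vertices in $N(v)$ equals $\sum_i\mu_i(v)$. If $v$ is inactive, summing the negation of (5) over the indices that are not open shows that this number is at least $|L(v)|-\rho h-q/J$. It therefore suffices to colour all the active vertices.

*Step 2: choosing a class.* Each active vertex $v$ independently draws a sequence of $s$ independent uniform elements of $A(v)$. Let $F(v)$ be the set of indices drawn by the active $T$-out-neighbours of $v$, so $|F(v)|\le ds$. Let $f(v)$ be the first index drawn by $v$ that lies outside $F(v)$, if there is one.

The two ends of a $T$-arc never receive the same value of $f$. Moreover,
$$\mathbb P\big(f(v)\text{ is undefined}\big)\le(ds/\rho)^s\le e^{-s}.\tag{6}$$

Fix an active vertex $v$ and an index $i\in A(v)$, and put $\mu=\mu_i(v)$. Let $Y_i(v)$ count the vertices $w\in N(v)$ with $f(w)=i$. Only the $\rho\mu$ vertices $w\in N(v)$ with $i\in A(w)$ can contribute. For every set $S$ of these vertices,
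$$\mathbb P\big(f(w)=i\text{ for all }w\in S\big)\le(\rho-ds)^{-|S|}.$$
Indeed, if $S$ spans a $T$-arc, the probability is zero. Otherwise, condition on all draws outside $S$. This fixes $F(w)$ for every $w\in S$, and the values $f(w)$ become independent. By symmetry, each equals $i$ with probability at most $1/|A(w)\setminus F(w)|\le1/(\rho-ds)$.

Let $\eta=1/(4J)$, and note that $\rho/(\rho-ds)\le1+\eta$. Expanding over the sets $S$ gives
$$\mathbb E(1+\eta)^{Y_i(v)}\le\Big(1+\frac\eta{\rho-ds}\Big)^{\rho\mu}\le e^{\eta(1+\eta)\mu}.$$
Put $y=\mu+h/J=\mu+4\eta h$. By (5), $\mu\le y\le h$. Markov's inequality and the bound $\log(1+\eta)\ge\eta-\eta^2/2$ now yield
$$\mathbb P\big(Y_i(v)\ge y\big)\le\exp\big(\eta^2\mu-4\eta^2h+\eta^2y/2\big)\le e^{-2\eta^2h}=e^{-s}.\tag{7}$$

Let $B_v$ be the event that $f(v)$ is undefined, or that $Y_i(v)\ge\mu_i(v)+h/J$ for some $i\in A(v)$. Since $Jd\le\Delta$ and $s\le\Delta^2$, the estimates (6) and (7) give
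$$\mathbb P(B_v)\le(\rho+1)e^{-s}\le9\Delta^{-7}.$$
The event $B_v$ is determined by the draws within distance two of $v$ in $H$. It is therefore mutually independent of all but at most $2\Delta^4-1$ other such events. Since $18e\Delta^{-3}<1$, the Local Lemma provides draws for which no $B_v$ occurs.

*Step 3: colouring.* Go through the active vertices in the order of Step 1. By (5), fewer than $|L(v)\cap C_{f(v)}|$ vertices of $N(v)$ chose the class $f(v)$. So we can give $v$ a colour in $L(v)\cap C_{f(v)}$ that is not used on $N(v)$. Vertices joined by a $T$-arc use different classes, so the colouring is proper. ∎

### 4.3. Removing the Logarithm

We next reduce to the case where $m$ is polynomial in $m/d$. In a digraph with weighted arcs, the **load** is the largest total weight of the arcs leaving one vertex.

**Lemma 4.3.** *Let $W$ be a sufficiently large integer, let $K\ge W^{10}$, and put $J=\lfloor K^{1/10}\rfloor$. Suppose that a digraph has arc weights in $[1,W]$ and load at most $K$. Then its vertices can be partitioned into $J^5$ parts, each inducing a digraph of load at most $(1+5/J)K/J^5$.*

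*Proof.* All out-degrees are at most $K$, so Lemma 4.1 applies with $\Delta=(3K)^J=e^{O(J\log J)}$. Each stage has $J^4$ labels, and the parts will be the label classes. Put $c=(1+3/J)K/J^5$. Note that $c\ge J^5$ and $W\le J$.

At each visit, consider the following game. The players are the unlabelled vertices of the block. Each either takes a label of the current stage or waits. Let $Z_i(v)$ be the total weight of the arcs from $v$ to vertices with label $i$, including those labelled at earlier visits. Taking label $i$ costs $Z_i(v)$, which does not depend on the action of $v$. Waiting costs $c$.

Let the players act independently according to a Nash equilibrium. Then:

- If $v$ takes label $i$ with positive probability, then $\mathbb EZ_i(v)\le c$.
- If $v$ waits with positive probability, then $\mathbb EZ_i(v)\ge c$ for every current label $i$.

In the first case we require $Z_i(v)\le(1+1/J)c$. In the second we require $Z_i(v)\ge(1-1/J)c$ for every $i$. By (1), the probability that some requirement at $v$ fails is at most
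$$2J^4e^{-c/(3J^2W)}\le2J^4e^{-J^2/3}.$$
This event depends only on the actions of the out-neighbours of $v$, so it is mutually independent of all but at most $\Delta^2$ others. As $J$ is large, the Local Lemma gives an outcome that meets every requirement. We use this outcome.

A vertex that waits in all of its $J-1$ stages would have outgoing weight at least
$$(J-1)J^4(1-1/J)c=(1-1/J)^2(1+3/J)K>K,$$
which is impossible. So every vertex is labelled.

If $v$ takes label $i$, none of its out-neighbours takes that label at a later visit. The weight it sends into its own part is thus at most $(1+1/J)c\le(1+5/J)K/J^5$. ∎

*Proof of Theorem 1.5.* Put $W=\lfloor(m/d)^{8/9}\rfloor$. Since $G$ is $2(m+d)$-degenerate, the theorem is immediate when $W$ is bounded. So assume that $W$ is large.

Give the arcs of $D$ weight $1$ and the arcs of $T$ weight $W$. The load is at most
$$K_0=m+Wd\le m\big(1+(d/m)^{1/9}\big).$$
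As long as $K_i\ge W^{10}$, apply Lemma 4.3 to every current part, with $J_i=\lfloor K_i^{1/10}\rfloor$. The new parts have load at most $K_{i+1}=(1+5/J_i)K_i/J_i^5$.

We have $J_i^5\le K_{i+1}\le3J_i^5$, and hence $J_{i+1}\le J_i/2$. Every $J_i$ used is at least $W$, so $\sum_i1/J_i\le2/W$. The procedure therefore ends with $M$ parts, each of load at most $K$, where
$$W\le K<W^{10}\qquad\text{and}\qquad MK\le\big(1+O(1/W)\big)K_0.$$

Each part is a $(\lfloor K\rfloor,\lfloor K/W\rfloor)$-graph. Lemma 4.2 with $J=\lfloor W^{1/8}\rfloor$ colours it with at most
$$K+O\big(KW^{-1/8}+KW^{-1/4}\log^2W\big)=K\big(1+O(W^{-1/8})\big)$$
colours. Use disjoint palettes for the parts. Since $W^{-1/8}=O((d/m)^{1/9})$, we obtain $\chi(G)\le m\big(1+O((d/m)^{1/9})\big)$. ∎

## 5. A Growing Number of Colours

### 5.1. Lower Bounds

Theorem 1.2(a) is proved in [12]. The strategy used there also gives Theorem 1.3(a), and we include the short calculation.

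*Proof of Theorem 1.3(a).* Maintain a clique $w_1,\dots,w_i$, starting from one arbitrary vertex. Join the $j$th square on any vertex outside the clique to $w_j$. A vertex that receives its $i$th square enters the clique as $w_{i+1}$. Vertices outside the clique always have fewer than $i$ squares. So $i\ge k$ once $k$ vertices have at least $k$ squares each.

At time $t=\lfloor(1+\varepsilon)t^*\rfloor$ we have $\lambda=o(k)$. By Stirling's formula, the expected number of vertices with at least $k$ squares is at least
$$(1+o(1))\,n\,\frac{\lambda^k}{k!}e^{-\lambda}=(1+\varepsilon)^ke^{-o(k)}\gg k.$$
By (1), a.a.s. there are at least $k$ such vertices. ∎

### 5.2. Upper Bounds

The next lemma shows that $G_t$ is close to being acyclic. The reason is that the player cannot predict which out-neighbours of a vertex will receive many squares later.

**Lemma 5.1.** *Let $m\ge1$ be an integer and put $a=\big\lceil\sqrt{e^2\lambda m+2\log n}\,\big\rceil$. Under every strategy, with probability at least $1-1/n-n(e\lambda/m)^m$, no vertex has more than $m$ squares and $G_t$ is an $(m,2a)$-graph.*

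*Proof.* By (2), some vertex has more than $m$ squares with probability at most $n(e\lambda/m)^m$.

For a vertex $x$, let $S_s(x)$ be the set of heads of those among the first $m$ arcs leaving $x$ that are created before round $s$. Let $M_x$ count the rounds $s\le t$ with $u_s\in S_s(x)$. By (2),
$$\mathbb P(M_x\ge a^2)\le(e\lambda m/a^2)^{a^2}\le e^{-a^2}\le n^{-2}.$$
We may therefore assume that every vertex $x$ has at most $m$ squares and satisfies $M_x<a^2$.

Let $\tau(v)$ be the round of the $a$th last square on $v$, with $\tau(v)=0$ if $v$ has fewer than $a$ squares. Keep one arc for each edge of $G_t$. Put an arc $x\to v$ into $D$ if $\tau(v)<\tau(x)$, and into $T$ otherwise. Then $D$ is acyclic and has out-degrees at most $m$.

Fewer than $a$ arcs leave $x$ after round $\tau(x)$. Any other $T$-arc $x\to v$ is created in a round $s\le\tau(x)\le\tau(v)$. Since $u_s=x\ne v$, we have $s<\tau(v)$. Thus $v$ receives at least $a$ squares after round $s$, and all of them are counted by $M_x$. There are fewer than $a$ such vertices $v$. Hence $T$ has out-degrees less than $2a$. ∎

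**Corollary 5.2.** *Let $n\ge3$ and $\zeta=\lambda/m+(\log n)/m^2$. Under every strategy, with probability at least $1-1/n-n(e\lambda/m)^m$,*
$$\chi(G_t)\le m\big(1+O(\zeta^{1/18})\big).$$

*Proof.* In Lemma 5.1 we have $2a=O(m\sqrt\zeta)$. If $2a\le m$, apply Theorem 1.5. Otherwise $\zeta$ is bounded away from zero, and the bound $\chi(G_t)\le2m+1$ suffices. ∎

*Proof of Theorem 1.2(b).* We prove the more precise statement. Fix $\varepsilon\in(0,1)$ and put $m=\lceil(1+\varepsilon/2)\ell\rceil$. Since $\beta=n^{o(1)}$, we have $\ell\to\infty$. Also $\beta\ge1/\gamma$, so we may assume that $\beta$ is large in terms of $\varepsilon$.

Suppose first that $\log\beta\ge(\log n)^{1/3}$. Then $n/t=\beta/\log n=\beta^{1-o(1)}$. Theorem 1.1 with $k=m+1$ gives
$$\mathbb P\big(\chi(G_t)>m\big)\le n(t/n)^m\le n^{-\varepsilon/2+o(1)}=o(1).$$

Suppose now that $\log\beta<(\log n)^{1/3}$, so that $m\ge(\log n)^{2/3}$. We have
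$$\frac{e\lambda}m\le\frac{e\log\beta}\beta\le\beta^{-1/(1+\varepsilon/4)},$$
and hence $n(e\lambda/m)^m=o(1)$. Moreover, $\zeta\le(\log\beta)/\beta+(\log n)^{-1/3}$. If $\gamma$ is small enough, Corollary 5.2 shows that a.a.s. $\chi(G_t)\le(1+\varepsilon)\ell$. ∎

*Proof of Theorem 1.3(b).* Put $\theta=n^{1/k}$. Then $\theta\to\infty$ and $\lambda\le(1-\varepsilon)k/(e\theta)$. Let
$$\delta=\frac{\varepsilon}{2\log\theta}=o(1),\qquad m=\lceil(1-\delta)k\rceil.$$
Using $n=\theta^k$ and $(k/m)^m\le e^{k-m}$, we obtain
$$n\Big(\frac{e\lambda}m\Big)^m\le\theta^{k-m}(1-\varepsilon)^me^{k-m}\le e^{-\varepsilon k/2+o(k)}=o(1).$$

Next, $\zeta=O(1/\theta+(\log n)/k^2)$. Since $\log\theta=(\log n)/k$, it follows that
$$\zeta\log^{18}\theta=O\Big(\frac{\log^{18}\theta}\theta+\frac{\log^{19}n}{k^{20}}\Big)=o(1).$$
In other words, $\zeta^{1/18}=o(\delta)$. Finally, $\delta k=\varepsilon k^2/(2\log n)\to\infty$. Corollary 5.2 now gives, a.a.s.,
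$$\chi(G_t)\le\big((1-\delta)k+1\big)\big(1+o(\delta)\big)<k.\qquad∎$$

## 6. Degeneracy

The player builds layers of decreasing size, each pointing to the previous one. The last layer is so small that ordinary squares on the first layer can supply its missing degree.

*Proof of Proposition 1.4.* Fix $\varepsilon\in(0,1/2)$ and put
$$a=\lfloor(1-\varepsilon)\ell\rfloor,\qquad b=\lfloor(1-\varepsilon)a\rfloor,\qquad r=\lceil(2/\varepsilon)\log\beta\rceil.$$
Then $(a/b)^r\ge\beta^2$.

We first describe a digraph $Q$. It has layers $L_{-1},L_0,\dots,L_r$, with $|L_{-1}|=a$ and $|L_i|=a^{r+1-i}b^i$ for $i\ge0$. Every vertex of $L_0$ sends an arc to every vertex of $L_{-1}$. For $0\le i<r$, split $L_i$ into groups of size $a$ and $L_{i+1}$ into the same number of groups of size $b$. Pair up these groups, and add all arcs from each group in $L_{i+1}$ to its partner.

Every vertex outside $L_r$ has degree at least $a+b$, and vertices in $L_r$ have degree $a$. Since $r\log a=O(\log\beta\log\ell)=o(\log n)$, the digraph $Q$ has $n^{o(1)}$ vertices. Assign to its vertices disjoint pools of $n^{1-o(1)}$ vertices of $[n]$. Choose the images of the vertices in $L_{-1}$ from their pools arbitrarily.

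Divide the process into phases $0,\dots,r+1$, each of $t'=\lfloor t/(r+2)\rfloor$ rounds, and put $\lambda'=t'/n$. Note that $\lambda'=o(\log n)$ and $\lambda'/a=\Omega(1/\beta)$.

Phase $i\le r$ embeds $L_i$. For $y\in L_i$ and $j\le a$, the $j$th square of this phase on any vertex in the pool of $y$ is joined to the image of the $j$th out-neighbour of $y$. Any pool vertex that receives $a$ squares can then serve as the image of $y$. A given vertex receives at least $a$ squares in the phase with probability at least
$$\binom{t'}a n^{-a}(1-1/n)^{t'}\ge(\lambda'/a)^ae^{-2\lambda'}\ge n^{-1+\varepsilon-o(1)}.$$
By (1) and a union bound, a.a.s. every pool contains such a vertex. We now identify $Q$ with its image.

In the last phase, join each square on $L_0$ to a uniformly random vertex of $L_r$. Since $\lambda'\le|L_r|$, each pair in $L_0\times L_r$ becomes an edge with probability at least $\lambda'/(2|L_r|)$. The expected number of neighbours in $L_0$ of a given vertex of $L_r$ is therefore at least
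$$\frac{\lambda'}2\Big(\frac ab\Big)^r\ge\frac{\lambda'\beta^2}2\gg\log n.$$
By (1), a.a.s. every vertex of $L_r$ acquires at least $\log n\ge b$ such neighbours. The resulting subgraph has minimum degree at least $a+b\ge(2-3\varepsilon)\ell$ for large $n$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 7. Conclusions

Together with [12], our results determine the asymptotic growth of the optimal chromatic number for all $t$ outside the window $t=\Theta(n\log n)$. The following questions remain open.

- **The window $t=\gamma n\log n$.** The ratio between the upper and lower bounds tends to $1$ as $\gamma\to0$, by Theorem 1.2, and as $\gamma\to\infty$, by [12]. We have not determined the constant for fixed $\gamma$. We conjecture that the optimal chromatic number and clique number agree asymptotically there too.
- **Slowly growing $k$.** Is the time needed to force $\chi\ge k$ asymptotic to the time needed to build $K_k$ also when $1\ll k=O((\log n)^{19/20})$?
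- **The Klein–Schönheim conjecture.** We have not proved the exact conjecture. It predicts that, for unions of two degenerate graphs, the error term in Theorem 1.5 can be lowered to $O(\sqrt{md})$, which would be best possible. We also do not know whether Theorem 1.5 holds for list colouring.

## References

[1] N. Alon. The linear arboricity of graphs. *Israel J. Math.* 62 (1988), 311–325.

[2] N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.

[3] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41 (1994), 153–180.

[4] N. Behague, T. G. Marbach, P. Prałat and A. Ruciński. Subgraph games in the semi-random graph process and its generalization to hypergraphs. arXiv:2105.07034.

[5] O. Ben-Eliezer, L. Gishboliner, D. Hefetz and M. Krivelevich. Very fast construction of bounded-degree spanning graphs via the semi-random graph process. *Random Structures Algorithms* 57 (2020), 892–919.

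[6] O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojaković. Semi-random graph process. *Random Structures Algorithms* 56 (2020), 648–675.

[7] F. C. Clemen and P. Prałat. Triangle-saturated graphs in the semi-random graph process. arXiv:2608.14687.

[8] D. Dubhashi and A. Panconesi. *Concentration of Measure for the Analysis of Randomized Algorithms*. Cambridge University Press, 2009.

[9] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13 (1998), 99–124.

[10] A. Frieze, P. Gao, C. MacRury, P. Prałat and G. Sorkin. Building Hamiltonian cycles in the semi-random graph process in less than $2n$ rounds. arXiv:2311.05533.

[11] F. Galvin. The list chromatic index of a bipartite multigraph. *J. Combin. Theory Ser. B* 63 (1995), 153–158.

[12] D. Gamarnik, M. Kang and P. Prałat. Cliques, chromatic number, and independent sets in the semi-random process. arXiv:2303.13443.

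[13] P. Gao, C. MacRury and P. Prałat. Perfect matchings in the semirandom graph process. *SIAM J. Discrete Math.* 36 (2022), 1274–1290.

[14] R. Klein and J. Schönheim. On the colorability of graphs decomposable into degenerate graphs with specified degeneracy. *Australas. J. Combin.* 12 (1995), 201–208.

[15] F. Knox and R. Šámal. Linear bound for majority colourings of digraphs. arXiv:1701.05715.

[16] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21 (1992), 193–201.

[17] J. Nash. Non-cooperative games. *Ann. of Math.* 54 (1951), 286–295.

[18] A. Panconesi and A. Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff–Hoeffding bounds. *SIAM J. Comput.* 26 (1997), 350–368.

[19] O. Parczyk and E. Schinzel. Triangle factors in the semi-random graph process. arXiv:2611.13959.
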